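# Invariant penalised complexity priors for splits with any number of branches

Claude

*Autonomous unpublished manuscript*

## Abstract

Hierarchical decomposition priors share the total variance of an additive model among its random effects along a tree. Fuglstad et al. (2020) derived the penalised complexity (PC) prior for a split with two branches. Larger splits are currently given a Dirichlet prior, or are broken into dual splits in an arbitrary order. We derive PC priors with explicit densities for any number of branches, any base model and any positive semi-definite covariance matrices that are not all equal. The prior draws a direction from the base model and penalises the distance travelled in that direction.

Our main result is that, for base models with positive weights, exactly one way of drawing the direction is unaffected by merging branches and by rescaling their covariance matrices. It is given by the configuration of a Cauchy sample. The resulting prior does not depend on the order of the branches, has the base model as the median of every dual split in every tree, and reduces to the known prior for two branches. We also show that the natural strengthenings are false. Only a point mass has both invariances as a whole prior, dual-split PC priors need not be the marginals of any joint prior, and the characterisation fails for base models with a zero weight.

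## 1 Introduction

Each random effect in a latent Gaussian model has a variance parameter, and analysts often know more about the relative sizes of these variances than about their individual values. The hierarchical decomposition (HD) priors of Fuglstad et al. (2020) therefore divide the total variance along a tree and assign a prior to the proportions in each split. The main theorem of that paper gives the penalised complexity (PC) prior (Simpson et al., 2017) for a dual split, that is, a split with two branches. This prior is exponential in a Kullback–Leibler distance from a preferred base model.

Later work has kept the restriction to two branches. Franco-Villoria et al. (2022) and Ferrari et al. (2026) study dual splits with singular base models. The package `makemyprior` (Hem et al., 2024) gives a larger split a Dirichlet prior, or replaces it by a sequence of dual splits when shrinkage is wanted. Logistic-normal priors (Aguilar and Bürkner, 2025; Aguilar et al., 2026) allow richer dependence between proportions, but do not use a distance between models.

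The general proposal for multivariate PC priors is to spread the mass uniformly over each level set of the distance (Simpson et al., 2017, Section 6). Bolin et al. (2023) develop this for the Wasserstein distance. The approach requires the sizes of the level sets, which are explicit only in special cases, and the meaning of "uniformly" depends on the parametrization.

Consider three random effects A, B and C, with a base model that gives each a third of the variance. Every other attribution is a mixture of the base model and a model in which one effect is absent. The triple split is thus a family of dual splits, one for each direction from the base model, and it remains to choose a distribution for the direction.

Two conventions should not influence this choice. The first is the grouping of the effects: the probability that A+B exceeds its base share should not depend on whether A+B is one branch or two. The second is the scaling of the covariance matrices, for which there are competing standards (Sørbye and Rue, 2014; Ferrari and Ventrucci, 2025). We prove that these two requirements determine the distribution of the direction. We assume no symmetry, and we allow the distribution to depend arbitrarily on the covariance matrices. In particular, the equal probabilities that Fuglstad et al. (2020) place on the two sides of the base model become a consequence of invariance.

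Section 2 sets up the notation. Section 3 constructs the priors and characterises the direction, and Section 4 shows that the invariance cannot be taken further. Section 5 treats a latin square experiment, and Section 6 is a discussion. The theorems are proved in Appendix A.

## 2 Splits, rays and distances

This section introduces the coordinates and the distance used to build the priors.

### 2.1 Splits

A *split* consists of $K\ge2$ non-zero positive semi-definite matrices $\Sigma_1,\dots,\Sigma_K$ and a *base model* $\omega^0$ in the simplex
$$\Delta^K=\Big\{\omega\in\mathbb R^K:\ \omega_k\ge0,\ \sum_k\omega_k=1\Big\}.$$
The proportions $\omega$ give the model $\mathcal N(0,\Sigma(\omega))$, where $\Sigma(\omega)=\sum_k\omega_k\Sigma_k$. We write $\Sigma_0=\Sigma(\omega^0)$ and $\omega_A=\sum_{k\in A}\omega_k$. A point of $\Delta^K$ is *interior* if all its weights are positive. Densities are taken with respect to $\mathrm d\omega=\mathrm d\omega_1\cdots\mathrm d\omega_{K-1}$.

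All these Gaussian distributions are supported on the range of $\sum_k\Sigma_k$. We restrict the matrices to this range and denote its dimension by $n$. Then $\Sigma(\omega)$ is non-singular for interior $\omega$.

### 2.2 Rays and direction laws

Let $F=\{k:\omega_k^0>0\}$ and $\mathcal V=\{v\in\Delta^K:v_k=0\text{ for some }k\in F\}$. Each $\omega\ne\omega^0$ has a unique representation
$$\omega=(1-s)\,\omega^0+s\,v,\qquad 0<s\le1,\quad v\in\mathcal V,\tag{2.1}$$
in which $s=1-\min_{k\in F}\omega_k/\omega_k^0$. Thus $1-s$ is the largest share of the variance that can be attributed to the base model. We call $v$ the *direction* of $\omega$, and the points with a given direction form a *ray*.

In these polar coordinates, $\mathrm d\omega=s^{K-2}\,\mathrm ds\,\mu(\mathrm dv)$ for a finite measure $\mu$ on $\mathcal V$. A *direction law* is a probability measure $\nu$ that is absolutely continuous with respect to $\mu$. It gives probability zero to every hyperplane through $\omega^0$. Its *direction density* is $g(\omega)=s^{1-K}(\mathrm d\nu/\mathrm d\mu)(v)$, so that
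$$g(\omega)\,\mathrm d\omega=\frac{\mathrm ds}{s}\,\nu(\mathrm dv).\tag{2.2}$$
For example, the direction of a uniformly distributed point has $g(\omega)=(K-2)!\,s^{1-K}$.

### 2.3 Distance from the base model

If $\Sigma_0$ is non-singular, we set
$$\begin{aligned}
d(\omega)^2&=\operatorname{tr}\big(\Sigma_0^{-1}\Sigma(\omega)\big)-n-\log\big|\Sigma_0^{-1}\Sigma(\omega)\big|,\\
J(\omega)&=\operatorname{tr}\big(\Sigma_0^{-1}\Sigma(\omega)\big)+\operatorname{tr}\big(\Sigma(\omega)^{-1}\Sigma_0\big)-2n.
\end{aligned}\tag{2.3}$$
Here $d^2$ is twice the Kullback–Leibler divergence, and it is infinite when $\Sigma(\omega)$ is singular.

If $\Sigma_0$ is singular, the divergence is infinite at all interior points. As in Simpson et al. (2017) and Fuglstad et al. (2020), we then use a rescaled limit. Fix a positive definite matrix $B$, by default $\sum_k\Sigma_k$, and let the columns of $N$ be a basis of the null space of $\Sigma_0$. Define
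$$c_k=\operatorname{tr}\big[(N^{\mathrm T}BN)^{-1}N^{\mathrm T}\Sigma_kN\big],\qquad c_*=\max_kc_k>0,$$
and
$$d(\omega)^2=J(\omega)=\frac1{c_*}\sum_kc_k\omega_k.\tag{2.4}$$
Theorem 1(ii) justifies this definition.

## 3 PC priors for general splits

We first construct the prior for a given direction law, and then determine the direction law.

### 3.1 Penalising complexity along rays

By (2.1), a ray is a dual split between $\Sigma_0$ and $\Sigma(v)$. We penalise all these dual splits at the same rate.

**Definition 1 (PC prior for a split).** A distribution on $\Delta^K\setminus\{\omega^0\}$ is a *PC prior* with direction law $\nu$ and rate $\lambda>0$ if $v\sim\nu$ and, given $v$, the distance $d(\omega)$ is exponential with rate $\lambda$, truncated to $(0,d(v))$.

**Theorem 1 (PC prior for any split).** *Consider a split whose matrices are not all equal, with any base model and any direction law $\nu$.*

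*(i) For each $\lambda>0$ there is exactly one PC prior. Its density is*
$$\pi(\omega)=g(\omega)\,\frac{J(\omega)}{2d(\omega)}\,\frac{\lambda\exp(-\lambda d(\omega))}{1-\exp(-\lambda d(v))},\tag{3.1}$$
*where $v$ is the direction of $\omega$.*

*(ii) If $\Sigma_0$ is singular, (3.1) is the limit in total variation, as $\epsilon\to0^+$, of the PC priors for the matrices $\Sigma_k+\epsilon B$ with base model $\omega^0$, direction law $\nu$ and rate $\lambda\sqrt{\epsilon/c_*}$.*

*(iii) If $0<x<1$ and $\sqrt x<\alpha<1$, exactly one rate gives $\mathrm P(s\le x)=\alpha$. The value $\alpha=\sqrt x$ is attained if and only if $\Sigma_0$ is non-singular.*

*Proof.* See Section S1. □

Part (iii) lets the analyst select the rate through a statement about $s$. In particular, a median of $0.25$ is available exactly when $\Sigma_0$ is non-singular. The restriction for singular dual splits was noted by Franco-Villoria et al. (2022) and Hem et al. (2024).

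**Example 1 (Dual splits).** Let $\omega=(1-w,w)$ have base value $w_0$. Then $J/(2d)=|w-w_0|\,|d'(w)|$. If $w_0=0$, there is one ray, $g=1/w$, and
$$\pi(w)=\frac{\lambda d'(w)\exp(-\lambda d(w))}{1-\exp(-\lambda d(1))},$$
with $d(w)=\sqrt w$ when $\Sigma_1$ is singular. If $0<w_0<1$ and the two rays are equally likely, then $g=1/(2|w-w_0|)$. These are the three cases of Theorem 1 of Fuglstad et al. (2020).

Their derivation of the singular case lets $w_0\to0^+$. When $\Sigma_2$ is also singular, $d(1)=\infty$ for every $w_0>0$. The distribution functions then converge to $1-e^{-\lambda\sqrt w}$ for $w<1$, which leaves an atom of size $e^{-\lambda}$ at $w=1$. Part (ii) yields their formula as a limit of priors in this case too. △

### 3.2 Selecting the direction

The two conventions from the introduction correspond to the following operations on splits. In compositional data analysis, the maps of $\omega$ are called perturbation and amalgamation (Aitchison, 1986).

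*Rescaling* by $a_1,\dots,a_K>0$ replaces $\Sigma_k$ by $a_k\Sigma_k$, and $\omega_k$ by
$$\frac{\omega_k/a_k}{\sum_j\omega_j/a_j}.$$
The base model is transformed in the same way. This changes each $\Sigma(\omega)$ only by a scalar factor, which the total variance absorbs.

*Merging* branches $i<j$ of a split with $K\ge3$ and $\omega_i^0+\omega_j^0>0$ replaces them by one branch in position $i$. This branch has proportion $\omega_i+\omega_j$, base weight $\omega_i^0+\omega_j^0$ and matrix
$$\frac{\omega_i^0\Sigma_i+\omega_j^0\Sigma_j}{\omega_i^0+\omega_j^0}.$$
This is how HD priors treat a subtree (Fuglstad et al., 2020, Assumption 2).

Rescaling maps rays to rays, and merging maps almost every ray into a ray. Both operations therefore act on direction laws.

**Definition 2 (Invariant rule).** A *rule of order* $K_{\max}\le\infty$ assigns a direction law to every split that has an interior base model and at most $K_{\max}$ branches. The law may depend in any way on the matrices, the base model and the order of the branches. The rule is *invariant* if rescaling and merging carry the law assigned to a split to the law assigned to the resulting split.

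**Theorem 2 (The invariant direction is Cauchy).** *For every $4\le K_{\max}\le\infty$ there is exactly one invariant rule of order $K_{\max}$. It is given by*
$$v_k\propto\omega_k^0\Big(Z_k-\min_jZ_j\Big),\qquad Z_1,\dots,Z_K\ \text{independent standard Cauchy}.\tag{3.2}$$
*Write $z_k=\omega_k/\omega_k^0$ and $q_k=\prod_{j\ne k}(z_k-z_j)$. When the $z_k$ are distinct, the direction density is*
$$g(\omega)=\frac{2}{(2\pi)^{K-1}\prod_k\omega_k^0}\sum_{j<k}\frac{\kappa_K(|z_j-z_k|)}{q_jq_k},\tag{3.3}$$
*where*
$$\kappa_K(x)=\begin{cases}(-1)^{K/2}\,\dfrac\pi2\,x^{K-1},&K\text{ even},\\[2mm](-1)^{(K+1)/2}\,x^{K-1}\log x,&K\text{ odd}.\end{cases}$$
*Invariant rules of order $3$ are not unique.*

*Proof.* See Section S2. □

Direction (3.2) depends on the Cauchy sample only through its configuration, meaning the sample modulo location and scale. The density of this configuration is due to McCullagh (1992), and we rederive it in the normalisation needed here. The new assertion is the characterisation.

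**Prior class 1 (Cauchy PC priors).** For a split with an interior base model, the *Cauchy PC prior* is (3.1) with the direction density (3.3).

The density has no unknown normalising constant. To sample from it, draw $v$ from (3.2), draw a truncated exponential distance, and solve one monotone equation for $s$.

**Corollary 1.** *Cauchy PC priors have the following properties.*

*(i) Relabelling the branches only relabels the prior.*

*(ii) For all disjoint non-empty sets $A$ and $A'$ of branches, the median of $\omega_A/(\omega_A+\omega_{A'})$ is its value under the base model.*

*(iii) For $K=2$, the prior is that of Fuglstad et al. (2020) for an interior base model.*

*(iv) For every $K$ and every $x>0$, $\mathrm P(d\le x)\ge1-e^{-\lambda x}$.*

*Proof.* Part (i) holds because the $Z_k$ are exchangeable. The proportion in (ii) exceeds its base value exactly when
$$\sum_{k\in A}\frac{\omega_k^0}{\omega_A^0}Z_k>\sum_{k\in A'}\frac{\omega_k^0}{\omega_{A'}^0}Z_k.$$
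The two sides are independent standard Cauchy variables, which proves (ii). Part (iii) follows from (ii) and Example 1. Part (iv) holds because truncation makes an exponential variable stochastically smaller. □

Part (iv) shows that the mass near the base model does not vanish as branches are added. For comparison, suppose that the $\Sigma_k$ are affinely independent. Then $d(\omega)\ge c\|\omega-\omega^0\|$ for some $c>0$, so every prior with a bounded density near $\omega^0$ has $\mathrm P(d\le x)=O(x^{K-1})$. This includes Dirichlet priors and sequences of dual splits.

## 4 Limits of invariance

Theorem 2 concerns the direction, and it concerns interior base models. Ideally the whole prior would be invariant, every grouping of the branches into two would have a PC prior as its marginal, and all base models would be covered. This section shows that each of these is impossible.

**Theorem 3 (Theorem 2 cannot be strengthened).**

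*(i) Suppose that every split with an interior base model and at most $K_{\max}\ge3$ branches is assigned a distribution on the interior of its simplex. If these distributions are invariant under rescaling and merging, then each is the point mass at its base model.*

*(ii) Let $K\ge3$, $\omega_k^0=1/K$ and $\Sigma_k=P_0+P_k$, where $P_0,\dots,P_K$ are projections onto mutually orthogonal subspaces and $P_1,\dots,P_K$ have equal positive rank. For each $k$, let $\pi_k$ be the dual-split PC prior, with median $1/K$ and any rate, for branch $k$ against the merger of the others. No distribution on $\Delta^K$ has marginals $\pi_1,\dots,\pi_K$.*

*(iii) No invariant assignment of direction laws can include a base model with a zero weight and at least two positive weights. On the class of splits whose base model is a vertex, there are infinitely many invariant assignments, and they differ for every $K\ge3$.*

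*Proof.* See Section S3. □

Part (i) applies to all priors, whether or not they are PC priors. By part (iii), a base model with a zero weight requires a further choice when $K\ge3$. One option is Theorem 1 with $g=(K-2)!\,s^{1-K}$, which is still independent of the order of the branches. Another is to separate the branches with zero weight by a dual split, and to specify an interior base model within each group.

## 5 Case study: a latin square experiment

This section makes the prior explicit for the triple split in Fuglstad et al. (2020, Section 5.2).

Consider independent and identically distributed row, column and treatment effects in an $m\times m$ latin square, with base model $(1/3,1/3,1/3)$. The matrices are $m(P_0+P_k)$, where $P_0$ projects onto the constants and $P_1,P_2,P_3$ project onto the three orthogonal spaces of contrasts, each of dimension $m-1$. Equation (2.3) gives
$$d(\omega)^2=-(m-1)\log(27\,\omega_1\omega_2\omega_3),\qquad J(\omega)=(m-1)\Big(\frac13\sum_{k=1}^3\frac1{\omega_k}-3\Big).$$
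Let $\omega_{(1)}<\omega_{(2)}<\omega_{(3)}$ be the ordered proportions, and set $R=\omega_{(3)}-\omega_{(1)}$ and $x=(\omega_{(2)}-\omega_{(1)})/R$. Since $d(v)=\infty$ in every direction, the Cauchy PC prior is
$$\pi(\omega)=\frac{3}{2\pi^2R^2}\left[\frac{-\log x}{1-x}+\frac{-\log(1-x)}{x}\right]\frac{J(\omega)}{2d(\omega)}\,\lambda e^{-\lambda d(\omega)}.$$
The distance is exactly exponential, and each proportion has mean and median $1/3$.

A sequence of dual splits cannot be tuned to have this symmetry. The proof of Theorem 3(ii) shows that the effect which is split off first has a prior mean above $1/3$, whatever the rates.

## 6 Discussion

Theorem 1 makes a PC prior available for every split in an HD tree, and Theorem 2 leaves only the rate to be chosen when the base model is interior. Uniqueness is relative to Definition 1, which follows the dual-split prior in truncating each ray separately. The marginal distribution of the distance is therefore a mixture of truncated exponentials, unlike in the level-set construction.

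For singular base models, (2.4) may depend on $B$. Since $(N^{\mathrm T}BN)^{-1}$ ranges over all positive definite matrices, the dependence disappears exactly when the non-zero matrices $N^{\mathrm T}\Sigma_kN$ are proportional. This always holds for dual splits.

We have not studied posterior performance by simulation. For $K\ge3$ the density is unbounded near the base model, and (3.3) is subject to numerical cancellation near ties. For computation it may be preferable to use $Z$ and a uniform variable for the distance as parameters.

## Appendix A: Supplementary materials

### S1 Proof of Theorem 1

Write $d_v(s)=d((1-s)\omega^0+sv)$. We first show that, for $\nu$-almost every $v$, the function $d_v$ is a smooth increasing bijection from $(0,1)$ to $(0,d(v))$, and that
$$s\,d_v'(s)=\frac{J(\omega)}{2d(\omega)}>0.\tag{S1}$$

#### S1.1 Case 1: $\Sigma_0$ is non-singular

Let $1+\theta_1,\dots,1+\theta_n\ge0$ be the eigenvalues of $\Sigma_0^{-1}\Sigma(v)$. Since the matrices are not all equal, the set $\{\omega:\Sigma(\omega)=\Sigma_0\}$ lies in a hyperplane through $\omega^0$. Hence some $\theta_i$ is non-zero for almost every $v$. For such $v$, the function
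$$d_v(s)^2=\sum_i\big[s\theta_i-\log(1+s\theta_i)\big]$$
is strictly convex and vanishes at zero. Moreover,
$$s\frac{\mathrm d}{\mathrm ds}d_v(s)^2=\sum_i\Big[(1+s\theta_i)+\frac1{1+s\theta_i}-2\Big]=J(\omega)>0.$$
This proves (S1).

#### S1.2 Case 2: $\Sigma_0$ is singular

For $k\in F$ we have $\Sigma_kN=0$, so $c_k=0$. Hence $d_v(s)=\sqrt s\,d(v)$. The set $\{\sum_kc_k\omega_k=0\}$ is a hyperplane through $\omega^0$, so $d(v)>0$ almost surely. Now (S1) follows from $J=d^2$.

#### S1.3 The density

In both cases, Definition 1 determines the conditional density of $s$ given $v$ as
$$p_v(s)=\frac{\lambda d_v'(s)e^{-\lambda d_v(s)}}{1-e^{-\lambda d(v)}}.$$
By (2.2), the joint law $p_v(s)\,\mathrm ds\,\nu(\mathrm dv)$ equals $s\,p_v(s)\,g(\omega)\,\mathrm d\omega$. Substituting (S1) proves part (i).

#### S1.4 The singular limit

Let $d_\epsilon$ and $J_\epsilon$ be given by (2.3) for the matrices $\Sigma_k+\epsilon B$, and put $C=B^{-1/2}\Sigma_0B^{-1/2}$. As $\epsilon\to0^+$, the matrix $\epsilon(C+\epsilon I)^{-1}$ converges to the orthogonal projection onto the null space of $C$. This space is spanned by the columns of $B^{1/2}N$, so
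$$\epsilon(\Sigma_0+\epsilon B)^{-1}\longrightarrow N(N^{\mathrm T}BN)^{-1}N^{\mathrm T}.$$
For every $\omega\in\Delta^K$ we have $\log|\Sigma(\omega)+\epsilon B|=O(\log(1/\epsilon))$. It follows that
$$\epsilon\,d_\epsilon(\omega)^2\to\sum_kc_k\omega_k=c_*d(\omega)^2$$
on the closed simplex. For interior $\omega$, the second trace in $J_\epsilon$ stays bounded, so $\epsilon J_\epsilon(\omega)\to c_*J(\omega)$.

With rate $\lambda\sqrt{\epsilon/c_*}$, the densities therefore converge almost everywhere to (3.1). The limit is a probability density by part (i), so Scheffé's lemma gives convergence in total variation. This proves part (ii).

#### S1.5 The rate

We have
$$\mathrm P(s\le x)=\int\frac{1-e^{-\lambda d_v(x)}}{1-e^{-\lambda d(v)}}\,\nu(\mathrm dv).$$
For $0<a<b\le\infty$, the logarithmic derivative of $(1-e^{-\lambda a})/(1-e^{-\lambda b})$ with respect to $\lambda$ is
$$\frac a{e^{\lambda a}-1}-\frac b{e^{\lambda b}-1}>0,$$
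where the last term is zero if $b=\infty$. The probability is thus continuous and strictly increasing in $\lambda$. It tends to $1$ as $\lambda\to\infty$, and to $\int d_v(x)/d(v)\,\nu(\mathrm dv)$ as $\lambda\to0$. This integral equals $\sqrt x$ in Case 2. In Case 1 it is smaller than $\sqrt x$, by the strict convexity of $d_v^2$. This proves part (iii). □

### S2 Proof of Theorem 2

#### S2.1 Configurations and existence

The *configuration* of a non-constant vector $z\in\mathbb R^K$ is its class under the maps $z\mapsto az+b\mathbf1$ with $a>0$.

For $\omega\ne\omega^0$, the vector $z=(\omega_k/\omega_k^0)_k$ is non-constant and satisfies $\sum_k\omega_k^0z_k=1$. If the vectors of two points satisfy $z'=az+b\mathbf1$, then $a+b=1$, and so $\omega'-\omega^0=a(\omega-\omega^0)$. The converse is immediate. Two points therefore lie on the same ray exactly when they have the same configuration, and (3.2) is the direction whose configuration is that of $Z$.

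Rescaling multiplies $z$ by a positive scalar, so it preserves the configuration. Merging replaces $z_i$ and $z_j$ by
$$pz_i+(1-p)z_j,\qquad p=\frac{\omega_i^0}{\omega_i^0+\omega_j^0}.$$
A convex combination of independent standard Cauchy variables is standard Cauchy. Hence (3.2) is invariant. Its absolute continuity is shown in Section S2.4.

For order $3$, the $Z_k$ may also be taken to be independent standard Gaussian variables. Rescaling again preserves the configuration, and after a merge the two remaining directions have probability $1/2$ each by symmetry. This is a different rule. For $K=3$, its direction density stays bounded when two of the $z_k$ approach each other while the third stays apart, whereas (3.3) diverges, as the formula in Section 5 shows.

#### S2.2 Two lemmas

The first lemma combines known injectivity properties of the logarithmic cosine transform (Kalton et al., 2007) and the hemispherical transform (Rubin, 1999). The second is a standard truncation argument. We include both proofs.

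**Lemma 1.** *Let $U$ be a random unit vector in a Euclidean space $T$, with $\langle t,U\rangle\ne0$ almost surely for each $t\ne0$. Define*
$$L(t)=\mathrm E\log|\langle t,U\rangle|\in[-\infty,\infty),\qquad H(t)=\mathrm P(\langle t,U\rangle>0).$$
*Then $L$ is finite almost everywhere. The functions $L$ and $H$, each known up to an additive constant, determine the law of $U$.*

*Proof.* For any Schwartz function $\psi$ on $T$,
$$\sup_{\|u\|=1}\int|\psi(t)|\,\big|\log|\langle t,u\rangle|\big|\,\mathrm dt<\infty,\tag{S2}$$
because $|\psi|$ is bounded by a rapidly decreasing radial function. Taking $\psi>0$ shows that $L$ is finite almost everywhere.

Let $\varphi$ be a smooth function on the unit sphere. Choose a smooth $\chi$ with compact support in $(0,\infty)$ and $\int\chi(r)\,\mathrm dr/r=1$. By Fourier inversion,
$$\Phi(x):=\chi(\|x\|)\,\varphi(x/\|x\|)=\int\psi(t)e^{\mathrm i\langle t,x\rangle}\,\mathrm dt$$
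for a Schwartz function $\psi$, and $\int\psi=\Phi(0)=0$.

For $0<\epsilon<1$ and $\|u\|=1$, Frullani's integral gives
$$\begin{aligned}
\int_0^\infty\Phi(ru)e^{-\epsilon r}\frac{\mathrm dr}r
&=\int\psi(t)\int_0^\infty\frac{e^{-(\epsilon-\mathrm i\langle t,u\rangle)r}-e^{-r}}r\,\mathrm dr\,\mathrm dt\\
&=-\int\psi(t)\log\big(\epsilon-\mathrm i\langle t,u\rangle\big)\,\mathrm dt.
\end{aligned}$$
Fubini's theorem applies because the inner integrand is bounded in modulus by $(1+\|t\|)e^{-\epsilon r}$.

Let $\epsilon\to0$. The left side tends to $\varphi(u)$. For real $y\neq 0$,
$$\log(\epsilon-\mathrm iy)\to\log|y|-\tfrac{\mathrm i\pi}2\operatorname{sgn}y,$$
and the modulus is at most $\big|\log|y|\big|+\log(1+|y|)+\pi/2$. We may therefore pass to the limit under the integral. Setting $u=U$, taking expectations by (S2), and using $\int\psi=0$, we obtain
$$\mathrm E\,\varphi(U)=-\int\psi(t)\big[L(t)-\mathrm i\pi H(t)\big]\,\mathrm dt.$$
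Additive constants do not change the right side, and these expectations determine the law of $U$. □

**Lemma 2.** *If real random variables $X$ and $Y$ have the same law and $\mathrm E(X-Y)^+<\infty$, then $X-Y$ is integrable with mean zero.*

*Proof.* Let $\tau_M(x)=\max(-M,\min(x,M))$. The variable $\tau_M(X)-\tau_M(Y)$ has mean zero. As $M\to\infty$, its positive and negative parts increase to $(X-Y)^+$ and $(X-Y)^-$. These therefore have equal expectations. □

#### S2.3 Uniqueness

Take an invariant rule and a split with $4\le K\le K_{\max}$. Let $T=\{t\in\mathbb R^K:\sum_kt_k=0\}$, and let $U$ be the unit vector in $T$ that represents the random configuration. For non-zero $t\in T$, the equation $\langle t,z\rangle=0$ defines a hyperplane through $\omega^0$. Hence $\langle t,U\rangle\ne0$ almost surely, and Lemma 1 applies.

*Step 1: the merging weight is irrelevant.* Fix $i<j$ and $0<p<1$. Let $\tilde\omega^0$ agree with $\omega^0$ outside $\{i,j\}$, with
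$$(\tilde\omega_i^0,\tilde\omega_j^0)=(\omega_i^0+\omega_j^0)\,(p,1-p).$$
Rescaling by $a_k=\omega_k^0/\tilde\omega_k^0$ changes the base model to $\tilde\omega^0$. Now merge $i$ and $j$. The merged branch has base weight $\omega_i^0+\omega_j^0$ and matrix
$$\frac{\tilde\omega_i^0a_i\Sigma_i+\tilde\omega_j^0a_j\Sigma_j}{\tilde\omega_i^0+\tilde\omega_j^0}=\frac{\omega_i^0\Sigma_i+\omega_j^0\Sigma_j}{\omega_i^0+\omega_j^0},$$
and the other branches are unchanged. The resulting split is thus the same for every $p$. By invariance, the configuration of
$$\big(pU_i+(1-p)U_j,\ (U_k)_{k\ne i,j}\big)\tag{S3}$$
has the same law for every $p\in(0,1)$.

*Step 2: moving mass between coordinates.* Call non-zero $t,t'\in T$ *adjacent* if they agree outside a pair $\{i,j\}$, and the four numbers $t_i,t_j,t_i',t_j'$ are all non-negative or all non-positive. Then
$$(t_i,t_j)=c\,(p,1-p),\qquad(t_i',t_j')=c\,(p',1-p')$$
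for some $c\in\mathbb R$ and $p,p'\in[0,1]$.

Since $K\ge4$, we can choose distinct indices $k,l\notin\{i,j\}$. For $0\le r\le1$, set
$$W_r=\frac{c\,\big(rU_i+(1-r)U_j\big)+\sum_{m\ne i,j}t_mU_m}{|U_k-U_l|}.$$
The coefficients in the numerator sum to zero. Thus $W_r$ is a function of the configuration of (S3) with weight $r$, and it is the same function for every $r$. By Step 1, its law is constant for $0<r<1$. By continuity in $r$, the law is constant for $0\le r\le1$.

Therefore $\langle t,U\rangle/|U_k-U_l|$ and $\langle t',U\rangle/|U_k-U_l|$ have the same law, and $H(t)=H(t')$.

If $L(t')$ is finite, apply Lemma 2 to $X=\log|W_p|$ and $Y=\log|W_{p'}|$. Its hypothesis holds because
$$X-Y=\log|\langle t,U\rangle|-\log|\langle t',U\rangle|\le\log\|t\|-\log|\langle t',U\rangle|.$$
This gives $L(t)=L(t')$. By symmetry, the equality also holds when $L(t)$ is finite, and so it holds in all cases.

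*Step 3: the transforms are determined.* Let $e_1,\dots,e_K$ be the standard basis, and let $t\in T$ be non-zero. By steps between adjacent vectors, we can collect the positive entries of $t$ in one coordinate and the negative entries in another. This leads to $\frac12\|t\|_1(e_i-e_j)$ for some $i\ne j$. Moving either entry to an empty coordinate is also such a step, so we can continue to $\frac12\|t\|_1(e_1-e_2)$. Step 2 now gives
$$L(t)=\log\big(\tfrac12\|t\|_1\big)+L(e_1-e_2),\qquad H(t)=H(e_1-e_2).$$
The constant $L(e_1-e_2)$ is finite by Lemma 1. Thus $L$ and $H$ are determined up to additive constants, and Lemma 1 shows that all invariant rules give the same law to $U$. This must be the law given by the invariant rule (3.2).

*Step 4: two or three branches.* Replace one branch by copies of itself that share its base weight, so that there are four branches. The new split has direction law (3.2). Merging the copies restores the original split, which therefore also has direction law (3.2).

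#### S2.4 The direction density

Let $f$ be the standard Cauchy density. Put $b=\sum_j\omega_j^0Z_j$ and $h_k=\omega_k^0(Z_k-b)$. Then $\sum_kh_k=0$, and $h$ points from $\omega^0$ in the direction (3.2). The map $Z\mapsto(h_1,\dots,h_{K-1},b)$ has Jacobian $\prod_k\omega_k^0$, so $h$ has density
$$\rho(h)=\frac1{\prod_k\omega_k^0}\int_{\mathbb R}\prod_kf\big(h_k/\omega_k^0+b\big)\,\mathrm db.$$
In polar coordinates, $g(\omega)=\int_0^\infty\rho(r(\omega-\omega^0))\,r^{K-2}\,\mathrm dr$. After a shift of $b$, this gives $g=I/\prod_k\omega_k^0$, where
$$I=\int_0^\infty\!\!\int_{\mathbb R}r^{K-2}\prod_kf(rz_k+b)\,\mathrm db\,\mathrm dr=\frac1{\pi^K}\int_0^\infty y^{K-1}\int_{\mathbb R}\frac{\mathrm dx}{|Q(x+\mathrm iy)|^2}\,\mathrm dy.$$
Here $Q(\zeta)=\prod_k(\zeta-z_k)$, and we substituted $r=1/y$ and $b=-x/y$.

Write $\delta_{jk}=z_k-z_j$. Partial fractions and the residue theorem give
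$$\frac1{Q(\zeta)}=\sum_k\frac1{q_k(\zeta-z_k)},\qquad\int_{\mathbb R}\frac{\mathrm dx}{(x+\mathrm iy-z_j)(x-\mathrm iy-z_k)}=\frac{2\pi\mathrm i}{\delta_{jk}+2\mathrm iy}.$$
Taking real parts and setting $u=2y$, we find
$$I=(2\pi)^{1-K}\int_0^\infty\sum_{j,k}\frac1{q_jq_k}\,\frac{u^K}{u^2+\delta_{jk}^2}\,\mathrm du.\tag{S4}$$

By Lagrange interpolation, $\sum_jz_j^a/q_j=0$ for $0\le a\le K-2$. The binomial theorem then gives
$$\sum_{j,k}\frac{\delta_{jk}^a}{q_jq_k}=0,\qquad 0\le a<2K-2.\tag{S5}$$
Divide $u^K$ by $u^2+\delta^2$ in each term of (S4). The polynomial parts involve only powers $\delta^a$ with $a\le K-2$, so they cancel by (S5). The remainders vanish when $j=k$.

For even $K$, the remainder is $(-1)^{K/2}\delta^K/(u^2+\delta^2)$, and its integral is $\kappa_K(|\delta|)$.

For odd $K$, the remainder is $(-1)^{(K-1)/2}\delta^{K-1}u/(u^2+\delta^2)$. Its integral over $(0,M)$ is
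$$(-1)^{(K-1)/2}\,\delta^{K-1}\big(\log M-\log|\delta|\big)+o(1),\qquad M\to\infty.$$
The terms in $\log M$ cancel by (S5), which again leaves $\kappa_K(|\delta|)$. Summing over $j\ne k$ proves (3.3). □

### S3 Proof of Theorem 3

#### S3.1 Part (i): invariance of the whole prior

Let $K\ge3$ and fix distinct indices $i,j,k$. Put $X=z_i/z_k$ and $Y=z_j/z_k$. Rescale and merge as in Step 1 of Section S2.3. The resulting split does not depend on $p$, and the ratio of its $z$-coordinates for the merged branch and branch $k$ is $pX+(1-p)Y$. Hence
$$p\mapsto\mathrm E\exp\big(-pX-(1-p)Y\big)$$
is constant on $(0,1)$. This function is strictly convex unless $X=Y$ almost surely. Thus $z_i=z_j$ almost surely for every pair, which means that $\omega=\omega^0$. Every dual split arises by merging a triple split, so the same conclusion holds for $K=2$.

#### S3.2 Part (ii): PC priors as marginals

Let $\ell$ be the rank of $P_1$, and put $p=1/K<1/2$. In the dual split that defines $\pi_k$, branch $k$ has proportion $w$ and each other branch has proportion $(1-w)/(K-1)$. Equation (2.3) gives $d(w)^2=\ell K\,D(w)$, where
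$$D(w)=p\log\frac pw+(1-p)\log\frac{1-p}{1-w}.$$
For $0<x<p$,
$$D(p-x)-D(p+x)=2p\operatorname{artanh}\frac xp-2(1-p)\operatorname{artanh}\frac x{1-p}>0,$$
because $\operatorname{artanh}(u)/u$ is strictly increasing. The two points $p-x_-$ and $p+x_+$ at any given positive distance therefore satisfy $x_+>x_-$.

Since $d(0)=d(1)=\infty$, there is no truncation. Given the distance, the two points are equally likely under $\pi_k$. Hence $\pi_k$ has mean greater than $1/K$, whatever its rate. The $K$ means sum to more than one, which is impossible on $\Delta^K$.

#### S3.3 Part (iii): base models with a zero weight

Suppose that $\omega_j^0=0$ and $\omega_i^0,\omega_k^0>0$, with $i\ne k$. Rescale only $\Sigma_j$, by a factor $a$, and then merge $i$ and $j$. The resulting split does not depend on $a$. In that split, the event that the merged branch has a larger ratio to its base weight than branch $k$ is a union of rays. Invariance therefore implies that
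$$\mathrm P\left(\frac{v_i+v_j/a}{\omega_i^0}>\frac{v_k}{\omega_k^0}\right)$$
does not depend on $a$.

The set $\{\omega_j=0\}$ is a hyperplane through $\omega^0$, so $v_j>0$ almost surely. Letting $a\to0$ shows that the probability equals one. Letting $a\to\infty$ then gives $v_i/\omega_i^0\ge v_k/\omega_k^0$ almost surely. Interchanging $i$ and $k$ gives equality. The direction law is thus concentrated on a hyperplane through $\omega^0$, which is a contradiction.

Finally, let the base model be the vertex $e_i$. Set $v_i=0$ and $v_k\propto G_k/\operatorname{tr}\Sigma_k$ for $k\ne i$, where the $G_k$ are independent gamma variables with a common shape $\alpha>0$ and unit scale. Rescaling divides $v_k$ by $a_k$, up to normalisation, and multiplies $\operatorname{tr}\Sigma_k$ by $a_k$. The only permitted merges join a branch $j$ to branch $i$, and they act on the direction by deleting $v_j$ and renormalising. The assignment is therefore invariant for every $\alpha$, and different values of $\alpha$ give different laws when $K\ge3$. □
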